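\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\sL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bO}{\mathbf O}
\newcommand{\bT}{\mathbf T}
\newcommand{\bd}{\mathbf d}
\newcommand{\Obar}{\overline{\mathbf O}}
\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\Prym}{\mathbf{Prym}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pf}{Pf}
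\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[The true base of parabolic $\SO_{2n}$-Hitchin systems]{A short proof that the true base of a parabolic $\SO_{2n}$-Hitchin system is an affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wen and Wen proved that the parabolic $\SO_{2n}$-Hitchin map factors through an affine space, which covers the Hitchin base with the degree of the generalized Springer map, and over which the generic fibers are torsors of self-dual abelian varieties. We give a shorter proof. The extra coordinates on the cover turn out to be Taylor coefficients of one ordinary Pfaffian. The generic fiber is a torsor of Beauville's Prym variety of a nodal spectral curve, which is principally polarized.
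\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Sigma$ be a smooth projective complex curve of genus $g\ge2$ with a marked point $x$, and put $L=\omega_\Sigma(x)$.\footnote{The hypothesis $g\geq 2$ is the usual one \cite{BKV19}. It is left implicit in \cite{WWW25}, where it is needed for the evaluation map at $x$ to be surjective.} Let $G=\SO_{2n}$ with $n\ge2$, and let $P<G$ be a parabolic subgroup whose Lie algebra has nilradical $\gn$. A \emph{Higgs bundle} is an oriented orthogonal bundle $E$ of rank $2n$ with a skew-adjoint map $\theta:E\to E\otimes L$. A \emph{parabolic} Higgs bundle carries in addition a $P$-reduction at $x$ for which the residue of $\theta$ lies in $\gn$. The residue then lies in the image of the generalized Springer map
\[
\mu_P:T^*(G/P)\longrightarrow\Obar_R,
\]
where $\bO_R$ is the Richardson orbit of $P$.

The \emph{invariants} of a Higgs bundle are $(a_2,a_4,\dots,a_{2n-2},\psi)$, where $\psi=\Pf\theta$ and
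\[
\det(\lambda-\theta)=\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n-2}\lambda^2+\psi^2 .
\]
The \emph{Hitchin base} $\bH_{\Obar_R}$ is the closure of the set of invariants of Higgs bundles with residue in $\Obar_R$. Let $\Higgs_P^\pm$ be either component of the moduli space of semistable parabolic Higgs bundles. Taking invariants gives the Hitchin map $h_P^\pm:\Higgs_P^\pm\to\bH_{\Obar_R}$.

Baraglia and Kamgarpour \cite{BK18} computed this base, using Spaltenstein's work \cite{Spa88} on the Kazhdan--Lusztig map. Certain edge polynomials of a Newton polygon must be squares, and so the base can be singular. Chacaltana and Distler \cite{CD13} and Balasubramanian, Distler, Donagi and Perez-Pardavila \cite{BDDP23} obtain a smooth base by using square roots as coordinates. The existence of these square roots is the subject of \cite[Conjecture~1]{BDDP23}. Wang, Wen and Wen \cite{WWW25} determined the \emph{Coulomb Hitchin base}
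\[
\bA_P:=\Spec\CC[\Higgs_P^\pm],
\]
and thereby confirmed a conjecture of Tachikawa.

\subsection{Main results}

We give a new proof of their main theorem \cite[Theorems~1.3 and~5.4]{WWW25}, for every $P$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
The Hitchin map factors as
\[
\xymatrix{
\Higgs_P^\pm\ar[dr]_{h_P^\pm}\ar[rr]^{h^\pm_{P,\mathrm{aff}}}&&\bA_P\ar[dl]^{f_P}\\
&\bH_{\Obar_R}&
}
\]
and the following hold.
\begin{enumerate}
\item The map $f_P$ is finite and surjective of degree $\deg\mu_P$.
\item The variety $\bA_P$ is an affine space.
\item For general $a\in\bA_P$, the fiber of $h^\pm_{P,\mathrm{aff}}$ over $a$ is a torsor of a principally polarized, hence self-dual, abelian variety $\Prym_{\Obar_R,a}$. Forgetting the $P$-reduction identifies this fiber with the space of Higgs bundles of the same topological type that have residue in $\Obar_R$ and invariants $f_P(a)$.
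\end{enumerate}
\end{theorem}

The proof in \cite{WWW25} decomposes local Higgs bundles in families, using \cite{Spa88} and the local theory of \cite{WWW24}. It orients some of the summands by means of the fibers of $\mu_P$. The Pfaffians of these summands are rational functions, from which regular square roots are obtained by induction and normality. The base is then identified by normalizing chains of Veronese rings, and the fibers are analyzed through the covers of Prym varieties studied in \cite{WWW24}. Two observations allow us to omit these steps.

First, the new functions have a closed formula. Let $t$ be a coordinate at $x$. For a suitable central element $\zeta$ of the Levi subalgebra, they are Taylor coefficients in $(t,\lambda)$ of
\[
\Pf(\theta+\lambda\zeta).
\]
They are therefore polynomial in $\theta$. The cover they define is the graph of a polynomial map, so it is an affine space. This is the content of Section~\ref{sec:pf}.

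Second, it is better not to normalize the spectral curve completely. If one keeps a node for each pair of branches preserved by $\lambda\mapsto-\lambda$, then Higgs bundles become line bundles on the resulting curve (Section~\ref{sec:local}). This curve is a double cover of the kind studied by Beauville \cite{Bea77}, whose theorem gives connectedness and self-duality at once. A comparison of degrees, as in the last step of \cite{WWW25}, finishes the proof in Section~\ref{sec:global}.

The proof uses no result of \cite{WWW24,WWW25,BK18,Spa88}. The results it quotes are stated in Section~\ref{sec:prelim}. Several ideas are borrowed. The names of the blocks come from \cite{WWW25}. The square edge polynomials and the shape of the branches, which we derive again, are due to \cite{BK18,Spa88}. Adding $\lambda\zeta$ to the residue is known as a mass deformation; see \cite{BDDP23,KZ26}. The multiplicity estimate in Proposition~\ref{prop:pf} is familiar from parabolic spectral curves in type A, as in \cite{DDP18}. The splitting argument in Proposition~\ref{prop:local} is adapted from Katz's Newton--Hodge decomposition \cite{Kat79}, and the spectral correspondence follows \cite{Hit87,BNR89}.

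\section{Preliminaries}\label{sec:prelim}

\subsection{Richardson Orbits}\label{sec:rich}

Let $V=\CC^{2n}$ and $\g=\mathfrak{so}(V)$. We normalize the Pfaffian on $\g$ so that $\Pf^2=\det$. The group $P$ is the stabilizer of a flag
\[
V=F_0\supset F_1\supset\dots\supset F_{2m+1}=0,\qquad F_k^\perp=F_{2m+1-k},
\]
and $\gn$ consists of the $e\in\g$ with $eF_{k-1}\subset F_k$ for all $k$. The numbers $n_k=\dim F_{k-1}/F_k$ have the form
\[
(n_1,\dots,n_{2m+1})=(p_1,\dots,p_m,q,p_m,\dots,p_1),\qquad q\text{ even},\quad q\ne2 .
\]
Write $u_+=\max(u,0)$, and define the convex functions
\[
\nu(j)=\sum_{k=1}^m(p_k-j)_+,\qquad N(j)=\sum_{k=1}^{2m+1}(n_k-j)_+=2\nu(j)+(q-j)_+ .
\]
Let $I$ be the set of odd integers $j>q$ that occur among the $p_k$. Put $M(j)=N(j)+1$ for $j\in I$, and $M(j)=N(j)$ for the other integers $j\geq0$.

\begin{theorem}[{Hesselink \cite[Theorem~7.1]{Hes78}}]\label{thm:hess}
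The orbit $\bO_R$ has Jordan type $\bd=[d_1,d_2,\dots]$, where $d_j=M(j-1)-M(j)$. Moreover,
\[
\deg\mu_P=\begin{cases}2^{\#I-1}&\text{if $q=0$ and $I\ne\emptyset$,}\\ 2^{\#I}&\text{otherwise.}\end{cases}
\]
\end{theorem}

In other words, one starts from the partition $d'_j=\#\{k\mid n_k\ge j\}$ and moves one box from row $j$ to row $j+1$ for each $j\in I$. We have $M(j)=\sum_{k>j}d_k$. The number of parts of $\bd$ is the least even integer $2l\ge\max n_k$. Each \emph{block} $\bT_i=[d_{2i-1},d_{2i}]$, $1\le i\le l$, has one of three types.
\begin{itemize}
\item If $2i\le q$ or $2i-1\in I$, both parts are odd. The block has type D1 if they are equal, and type D2 otherwise.
\item In all other cases the parts are even and equal, and the block has type D1*.
\end{itemize}
A \emph{run} is a maximal sequence of consecutive equal blocks. A block of type D2 is a run by itself, and so is a block with $2i-1\in I$.

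By equivariance, $\mu_P$ is finite \'etale over $\bO_R$. Elements of $\Obar_R$ have Jordan type $\le\bd$ in the dominance order. An element of type $\bd$ is conjugate to an element of $\bO_R$ under $\mathrm O_{2n}$. It lies in $\bO_R$ unless possibly $\bd$ is very even, which means that $q=0$ and $I=\emptyset$.

\subsection{Prym Varieties}

\begin{theorem}[{Mumford \cite{Mum74}, Beauville \cite[\S3]{Bea77}}]\label{thm:prym}
Let $C$ be an integral projective curve with at worst nodes. Let $\sigma$ be an involution whose fixed points are exactly the nodes, and which preserves both branches at each node. Put $C'=C/\sigma$, and let $\Nm:\Pic C\to\Pic C'$ be the norm. Then $\Prym(C)=(\ker\Nm)^0$ is a principally polarized abelian variety. The variety $\Nm^{-1}(\omega_{C'})$ is the disjoint union of two $\Prym(C)$-torsors $Z^+$ and $Z^-$, on which $h^0$ is even and odd respectively.
\end{theorem}

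\subsection{Moduli Spaces}\label{sec:moduli}

We take for granted the standard properties of the moduli space, as does \cite{WWW25}. For the general theory see \cite{Yok93,Fal93,BKV19}. The properties needed are the following.
\begin{itemize}
\item The components $\Higgs_P^+$ and $\Higgs_P^-$, on which $w_2(E)=0$ and $1$ respectively, are reduced and irreducible.
\item Stable objects with automorphism group $\{\pm1\}$ are smooth points.
\item The Hitchin map is proper.
\end{itemize}
Fix a theta characteristic $\kappa$ on $\Sigma$. By Serre \cite{Ser90}, every $\SO_{2n}$-bundle $E$ satisfies
\begin{equation}\label{eq:w2}
w_2(E)\equiv h^0(\Sigma,E\otimes\kappa)\pmod 2 .
\end{equation}
We also fix a local coordinate $t$ at $x$, and trivialize $L$ near $x$ by $dt/t$. In a frame adapted to the $P$-reduction, a parabolic Higgs field is then an element of $\gn+t\g[\![t]\!]$.

\section{New Pfaffians}\label{sec:pf}

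\subsection{The Local Formula}

Choose a splitting $V=\bigoplus V_k$ of the flag in which $V_k$ pairs nontrivially only with $V_{2m+2-k}$. Let $\zeta\in\g$ act on $V_k$ by $1$ for $k\le m$, by $0$ for $k=m+1$, and by $-1$ for $k>m+1$. We call two integers $i,i'\in[q/2,l]$ \emph{linked} if no $p_k$ lies strictly between $2i$ and $2i'$.

\begin{proposition}\label{prop:pf}
For $\theta\in\gn+t\g[\![t]\!]$ there are expansions
\begin{align}
\det(\lambda-\theta)&=\sum_{j\ge0}t^j\lambda^{N(j)}\bigl(c_j+O(\lambda)\bigr),\label{eq:det}\\
\Pf(\theta+\lambda\zeta)&=\sum_{i\ge q/2}t^i\lambda^{\nu(2i)}\bigl(y_i+O(\lambda)\bigr).\label{eq:pf}
\end{align}
Their coefficients satisfy
\begin{equation}\label{eq:rel}
(-1)^{\nu(j)}c_j=\sum_{\substack{(i,i')\text{ linked}\\ i+i'=j}}y_iy_{i'}\qquad(q\le j\le2l).
\end{equation}
Moreover $\Pf\theta=y_lt^l+O(t^{l+1})$, and $y_0=\Pf\zeta$ if $q=0$.
\end{proposition}

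\begin{proof}
Let $\Xi$ act on each $V_k$ by an indeterminate $\xi_k$. Consider the submatrix of $\theta+\Xi$ with columns in $F_{k-1}$ and rows in $V/F_k$. Its entries lie in the ideal $(\xi_k,t)$. Every term in the expansion of $\det(\theta+\Xi)$ contains at least $\dim F_{k-1}-\dim F_k=n_k$ of these entries. Hence the determinant lies in $(\xi_k,t)^{n_k}$ for every $k$, and
\begin{equation}\label{eq:master}
\det(\theta+\Xi)=\sum_{j\ge0}t^j\,\gamma_j(\xi)\prod_k\xi_k^{(n_k-j)_+}
\end{equation}
for some polynomials $\gamma_j$. Put $c_j=\gamma_j(0)$.

We specialize \eqref{eq:master} in two ways. Since $\det(\lambda-\theta)=\det(\lambda+\theta)$, the choice $\Xi=\lambda$ gives \eqref{eq:det}. The choice $\Xi=\lambda\zeta$ gives, with the same $c_j$,
\begin{equation}\label{eq:square}
\Pf(\theta+\lambda\zeta)^2=\sum_{j\ge q}(-1)^{\nu(j)}t^j\lambda^{2\nu(j)}\bigl(c_j+O(\lambda)\bigr).
\end{equation}
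The exponents on the right lie in the convex set $\{(j,k)\mid j\ge q,\ k\ge2\nu(j)\}$. Squaring a power series doubles its Newton polygon, so \eqref{eq:pf} follows.

If $i+i'=j$, then $\nu(2i)+\nu(2i')\ge2\nu(j)$, with equality exactly when no $p_k$ lies strictly between $2i$ and $2i'$. For $j\le2l$, equality forces $i,i'\le l$. Indeed, if $i>l$, then $q\le2i'\le2l-2$, and so $\max p_k\in\{2l-1,2l\}$ lies between $2i'$ and $2i$. Comparing coefficients of $t^j\lambda^{2\nu(j)}$ in \eqref{eq:square} now gives \eqref{eq:rel}. The last two assertions follow by setting $\lambda=0$, respectively $t=0$, in \eqref{eq:pf}.
\end{proof}

Two indices $i<i'$ are linked exactly when $\bT_{i+1},\dots,\bT_{i'}$ are equal blocks of type D1*. So for a run $\bT_{s+1},\dots,\bT_{s'}$ of type D1*, the relations \eqref{eq:rel} read
\begin{equation}\label{eq:run}
\sum_{j=2s}^{2s'}(-1)^{\nu(j)}c_jz^j=\Bigl(\sum_{i=s}^{s'}y_iz^i\Bigr)^2 .
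\end{equation}
Cut the set $\{q/2,\dots,l\}$ between $i-1$ and $i$ whenever $2i-1\in I$. We call the $\#I+1$ pieces \emph{segments}.

\begin{lemma}\label{lem:signs}
The map $y=(y_{q/2},\dots,y_l)\mapsto(c_q,\dots,c_{2l})$ defined by \eqref{eq:rel} is finite. If all $y_i$ are nonzero, the fiber through $y$ consists of the points obtained by multiplying $y$ by one sign on each segment.
\end{lemma}

\begin{proof}
The map is homogeneous. If $y_i$ is the first nonzero coordinate of $y$, then $c_{2i}=\pm y_i^2\ne0$. So only the origin maps to the origin, and the map is finite.

Linked indices lie in the same segment, so the sign changes preserve the $c_j$. Conversely, \eqref{eq:run} determines $(y_s,\dots,y_{s'})$ up to sign. A segment with more than one element is a union of such intervals $[s,s']$. Consecutive intervals share an index, so their signs agree. For a segment $\{i\}$ we have $c_{2i}=\pm y_i^2$.
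\end{proof}

\subsection{The Cover of the Hitchin Base}

For $b=(a_2,\dots,a_{2n-2},\psi)$ with $a_k\in H^0(L^k)$ and $\psi\in H^0(L^n)$, put
\[
\chi_b=\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n-2}\lambda^2+\psi^2 .
\]
Let $\bB$ be the set of $b$ for which the expansion of $\chi_b$ at $x$ has the form \eqref{eq:det}. This condition is a lower bound on the vanishing order of each component at $x$, and for $\psi$ the bound is $l$. Thus $\bB$ is a vector space, and the $c_j$ are functions on it. Let $\psi_l$ be the coefficient of $t^l$ in $\psi$. We will use repeatedly that
\begin{equation}\label{eq:bpf}
L^k(-jx)\text{ is base point free if $k\ge2$ and $j\le k$,}
\end{equation}
since its degree is at least $4g-4\ge2g$.

\begin{definition}\label{def:A}
Let $\bA\subset\bB\times\CC^{l-q/2+1}$ be the variety of pairs $(b,y)$ that satisfy \eqref{eq:rel} and $\psi_l=y_l$, and also $y_0=\Pf\zeta$ if $q=0$. Let $f:\bA\to\bB$ be the projection, and put $\bH=f(\bA)$.
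\end{definition}

\begin{proposition}\label{prop:A}
\quad
\begin{enumerate}
\item The variety $\bA$ is an affine space. The $y_i$ with $i>0$ form part of a coordinate system on it.
\item The map $f:\bA\to\bH$ is finite of degree $\deg\mu_P$.
\item The Hitchin map lifts to a morphism $\tilde h:\Higgs_P^\pm\to\bA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The relations \eqref{eq:rel} with $j=0$ or $N(j)=0$ are redundant. They say that $y_0^2=(-1)^n$ if $q=0$, that $c_{2l}=y_l^2$, and that $c_{2l-1}=0$ if $\max n_k=2l-1$. These follow from $y_0=\Pf\zeta$ and $\psi=y_lt^l+\cdots$.

In each remaining relation, $c_j$ is the leading coefficient of $a_k\in H^0(L^k(-jx))$, where $k=2n-N(j)\ge j$. By \eqref{eq:bpf}, these $c_j$ and $\psi_l$ are nonzero linear forms on distinct summands of $\bB$. So they are part of a linear coordinate system on $\bB$. The equations of $\bA$ express them as polynomials in $y$, and hence $\bA$ is a graph over an affine space.

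(2) Apply Lemma~\ref{lem:signs}. The equation $\psi_l=y_l$ fixes the sign on the last segment. If $q=0$, the equation $y_0=\Pf\zeta$ fixes the sign on the first segment. The number of free signs is therefore $\#I-1$ if $q=0$ and $I\ne\emptyset$, and $\#I$ otherwise. This agrees with Theorem~\ref{thm:hess}.

(3) The $y_i$ are polynomials in finitely many Taylor coefficients of $\theta$. A change of adapted frame conjugates $\theta$ by an element of the connected group $\{u\in G[\![t]\!]\mid u(0)\in P\}$. This preserves the $c_j$. By Lemma~\ref{lem:signs}, $y$ takes finitely many values on each orbit, so it is constant on each orbit. Thus the $y_i$ are regular functions on the moduli stack, and they descend to the moduli space.
\end{proof}

\begin{example}
Take $n=4$ and $(p_1,p_2;q)=(3,1;0)$. Then $I=\{1,3\}$ and $\bd=[3,3,1,1]$. The leading terms of $\Pf(\theta+\lambda\zeta)$ are $y_0\lambda^4+y_1t\lambda+y_2t^2$, with $y_0=\pm1$. The relations are
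\[
c_1=c_3=0,\qquad c_2=-y_1^2,\qquad c_4=y_2^2 .
\]
Here $c_2$ is the coefficient of $t^2$ in $a_6$, and $\bA\to\bH$ is the double cover given by its square root.
\end{example}

\section{Decomposition of Local Higgs Bundles}\label{sec:local}

\subsection{Generic Spectral Curves}

Let $\Sigma_b\subset\Tot(L)$ be the curve $\chi_b=0$, and let $\sigma$ be the involution $\lambda\mapsto-\lambda$. Put $\Lambda=\CC[\![\lambda]\!]$.

\begin{lemma}\label{lem:generic}
For general $b\in\bH$ the following hold.
\begin{enumerate}
\item The curve $\Sigma_b$ is integral. Over $\Sigma\setminus\{x\}$ it is smooth except at the points $\lambda=\psi=0$. These points are nodes whose branches are exchanged by $\sigma$.
\item Up to a unit of $\CC[\![t,\lambda]\!]$, we have $\chi_b=\prod_{j=1}^{2l}(t-\tau_j)$ with distinct $\tau_j\in\Lambda$. The two branches belonging to $\bT_i$ behave as follows:
\[
\begin{array}{c|c|c|c|c}
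\text{type}&\ord\tau_{2i-1}&\ord\tau_{2i}&\ord(\tau_{2i-1}-\tau_{2i})&\sigma\\ \hline
\text{D1}&d_{2i}&d_{2i}&d_{2i}&\text{exchanges them}\\
\text{D1*}&d_{2i}&d_{2i}&d_{2i}+1&\text{exchanges them}\\
\text{D2}&d_{2i-1}-1&d_{2i}+1&d_{2i}+1&\text{preserves each}
\end{array}
\]
\item For even $j$, the product $\tau_{j+1}\cdots\tau_{2l}$ has order $M(j)$. Its coefficient of $\lambda^{M(j)}$ differs from that of the product over any other set of $2l-j$ indices.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with a general point of $\bA$. Let $k$ be even with $0<k<2n$. Call the monomial $t^j\lambda^{2n-k}$ \emph{free} if $j\le k$ and $2n-k\ge N(j)$, where the last inequality must be strict if $j\ge q$. In that case $\bA$ is stable under adding any section of $L^k(-jx)$ to $a_k$. By \eqref{eq:bpf}, the coefficient of a free monomial can be varied at will, keeping $y$ and the other components of $b$ fixed. The following monomials are free:
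\begin{itemize}
\item[(a)] $t^{2n-2}\lambda^2$;
\item[(b)] $t^{2i}\lambda^{M(2i)}$, for $0<2i<q$;
\item[(c)] $t^{2i}\lambda^{M(2i)+2}$, for $\bT_i$ of type D1*;
\item[(d)] $t^{2i-1}\lambda^{M(2i-1)+1}$, for $\bT_i$ of type D2.
\end{itemize}
For (a), note that $N(2n-2)=(q-2n+2)_+$. In (b), (c) and (d), the parts $d_1,\dots,d_j$ are at least $1$, $2$ and $3$ respectively, which gives $j\le k$.

(1) The projection $\bA\to H^0(L^n(-lx))$ is surjective, so a general $\psi$ has simple zeros away from $x$. By (a), we may add to $\chi_b$ any element of $\lambda^2H^0(\omega_\Sigma^{2n-2})$. On the surface $\{\lambda\ne0\}$ over $\Sigma\setminus\{x\}$, the linear system spanned by these elements and $\chi_b$ has no base points. It also has two-dimensional image, because $\omega_\Sigma^{2n-2}$ defines a nonconstant map on $\Sigma$ and $\chi_b/\lambda^2$ is nonconstant on the fibers. By Bertini's theorems its general member is smooth and irreducible. Only finitely many points of $\Sigma_b$ lie outside this surface, so $\Sigma_b$ is integral. A general $a_{2n-2}$ is nonzero at the zeros of $\psi$ away from $x$. At such a point $\chi_b=\psi^2+\lambda^2\cdot(\text{unit})$, which is a node of the stated kind.

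(2) Every monomial $t^j\lambda^k$ of $\chi_b$ has $k$ even and $k\ge M(j)$, since \eqref{eq:rel} gives $c_j=0$ for $j\in I$. By (b) and \eqref{eq:rel}, all $c_{2i}$ with $0\le i\le l$ are nonzero. So the Newton polygon passes through the points $(2i,M(2i))$. Over a block of type D1 or D1* it has slope $-d_{2i}$. Over a block of type D2 it passes through $(2i-1,M(2i-1)+1)$, by (d) and because $M(2i-1)$ is odd. This gives the orders of the $2l$ roots $\tau_j$. Roots from different runs have different orders.

For an edge of slope $-d$, substitute $t=\lambda^dz$ and write $\chi_b=\lambda^w(\Phi(z)+O(\lambda))$. By Hensel's lemma, a simple nonzero root $u$ of $\Phi$ lifts to a unique root $u\lambda^d+\cdots\in\Lambda$ of $\chi_b$. We treat the runs according to their type.

\emph{Type D1.} Here $d$ is odd and $\Phi=\sum c_{2i}z^{2i}$, with one pair of nonzero roots $\pm u_i$ for each block. If the run has several blocks, it lies in the range $2i\le q$. Then the $u_i$ are general, by (b) and the relation $c_q=\pm y_{q/2}^2$. In either case the roots $\pm u_i$ are simple, and $\sigma$ exchanges their lifts.

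\emph{Type D1*.} Here $d$ is even. By \eqref{eq:run} and the linearity of $\nu$ along the edge,
\[
\chi_b=\pm\lambda^w\bigl(Q(z)^2+\lambda^2\Psi(z)+O(\lambda^4)\bigr),\qquad Q(z)=\sum_{i=s}^{s'} y_i\bigl((-1)^{d/2}z\bigr)^i ,
\]
for some polynomial $\Psi$. The nonzero roots $u_i$ of $Q$, one for each block, are simple and general. By (c) we have $\Psi(u_i)\ne0$. Substituting $z=u_i+\lambda v$ and applying Hensel's lemma gives two roots $u_i\lambda^d\pm v_i\lambda^{d+1}+\cdots$, where $Q'(u_i)^2v_i^2=-\Psi(u_i)$. They are exchanged by $\sigma$.

\emph{Type D2.} There are either two edges of length one, or a single edge of length two whose middle coefficient is general by (d). So the nonzero roots of the edge polynomials are simple. The slopes are even, so uniqueness shows that each lift is $\sigma$-invariant.

(3) The order is read from the table. Another product has larger order, unless $j$ cuts a run of type D1 or D1* and the two index sets differ only inside that run. In that case the ratio of the leading coefficients is, up to sign, a nonconstant Laurent monomial in the general numbers $u_i$. Hence the ratio is not $1$.
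\end{proof}

\begin{definition}
For general $b\in\bH$, let $C_b$ be the nodal curve obtained from the normalization of $\Sigma_b$ by gluing, for each block of type D2, the two points over $x$ that belong to it. Let $\pi:C_b\to\Sigma$ be the projection.
\end{definition}

By Lemma~\ref{lem:generic}, the pair $(C_b,\sigma)$ satisfies the hypotheses of Theorem~\ref{thm:prym}. The completion of $\pi_*\mathcal O_{C_b}$ at $x$ is
\[
R=\prod_{i=1}^lR_i,\qquad
R_i=\begin{cases}\Lambda\times\Lambda&\text{in types D1 and D1*,}\\
\{(u,v)\in\Lambda\times\Lambda\mid u(0)=v(0)\}&\text{in type D2,}\end{cases}
\]
with $t=(\tau_1,\dots,\tau_{2l})$.

\subsection{Local Higgs Bundles}

\begin{proposition}\label{prop:local}
Let $b\in\bH$ be general. Let $E$ be a free $\CC[\![t]\!]$-module with a perfect symmetric form, and let $\theta$ be a skew-adjoint endomorphism with characteristic polynomial $\chi_b$. Let $\lambda$ act on $E$ by $\theta$. The following are equivalent:
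\begin{enumerate}
\item $\theta(0)$ has Jordan type $\le\bd$;
\item $E$ is isomorphic to $R$ as a $\CC[\![t,\lambda]\!]$-module;
\item $\theta(0)$ has Jordan type $\bd$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi_b$ is reduced, $E$ is isomorphic to a fractional ideal of $\CC[\![t,\lambda]\!]/(\chi_b)$. We regard it as a free $\Lambda$-module of rank $2l$. Then $t$ acts by an operator $T$ with eigenvalues $\tau_j$. The cokernel of $T$ is $E/tE$, so the exponents of the elementary divisors of $T$ are the sizes of the Jordan blocks of $\theta(0)$.

$(2)\Rightarrow(3)$. In types D1 and D1*, $T$ is diagonal on $R_i$, with entries of order $d_{2i}$. In type D2, its matrix in the basis $(\lambda,0),(1,1)$ is
\[
\begin{pmatrix}\tau_{2i-1}&(\tau_{2i-1}-\tau_{2i})/\lambda\\0&\tau_{2i}\end{pmatrix}.
\]
The least order of an entry is $d_{2i}$, and the determinant has order $d_{2i-1}+d_{2i}$. So the exponents are $d_{2i-1}$ and $d_{2i}$ in all cases.

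The implication $(3)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(2)$. The hypothesis says that
\begin{equation}\label{eq:hodge}
\textstyle\bigwedge^{2l-j}T\equiv0\pmod{\lambda^{M(j)}}\qquad\text{for all }j .
\end{equation}
We first split $E$ into blocks. Let $j$ be even and put $k=2l-j$. Let $E'$ and $E''$ be the intersections of $E$ with the sums of the first $j$ and of the last $k$ eigenlines of $T$. By \eqref{eq:hodge}, the operator $\lambda^{-M(j)}\bigwedge^kT$ preserves $\bigwedge^kE$. By Lemma~\ref{lem:generic}(3), its eigenvalue on $\bigwedge^kE''$ differs from every other eigenvalue by a unit. So the projector onto this eigenline is a polynomial in the operator with coefficients in $\Lambda$. Since $E''$ is saturated, the projector maps $\bigwedge^kE$ onto $\bigwedge^kE''$.

The surjection $\bigwedge^kE\to\bigwedge^k(E/E')$ kills all other eigenlines. It therefore remains surjective on $\bigwedge^kE''$. Thus $E''\to E/E'$ has unit determinant, and $E=E'\oplus E''$. Letting $j$ vary, we get
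\[
E=E_1\oplus\dots\oplus E_l,
\]
where $E_i$ has rank two and is supported on the branches of $\bT_i$. The adjoint of multiplication by a function $u$ is multiplication by $\sigma^*u$, and $\sigma$ preserves each pair of branches. Hence the sum is orthogonal.

The operator $\bigwedge^{2l-2i+1}T$ has the summand $T|_{E_i}\otimes\det(T|_{E_{i+1}\oplus\dots\oplus E_l})$, and this determinant has order $M(2i)$. So \eqref{eq:hodge} shows that $U=\lambda^{-d}T$ preserves $E_i$, where $d=d_{2i}$. Let $\epsilon$ be the projector onto the branch $t=\tau_{2i-1}$. On $E_i$ we have
\begin{equation}\label{eq:eps}
U-\lambda^{-d}\tau_{2i}=\lambda^{-d}(\tau_{2i-1}-\tau_{2i})\,\epsilon .
\end{equation}
By Lemma~\ref{lem:generic}(2), the right side is a unit times $\epsilon$ in type D1, and a unit times $\lambda\epsilon$ in the other types.

\emph{Type D1.} The projector $\epsilon$ preserves $E_i$, so $E_i\cong\Lambda\times\Lambda$.

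\emph{Type D1*.} Here $U$ is invertible, so $tE_i=\lambda^dE_i$. The form $\langle\lambda^{d-1}v,w\rangle\bmod t$ therefore descends to a nondegenerate form on the plane $E_i/\lambda E_i$. Since $d$ is even, this form is alternating and $U$ is self-adjoint for it. A self-adjoint operator on a symplectic plane is a scalar. So the left side of \eqref{eq:eps} vanishes modulo $\lambda$. Again $\epsilon$ preserves $E_i$, and $E_i\cong\Lambda\times\Lambda$.

\emph{Type D2.} Since $\lambda\epsilon$ preserves $E_i$, this module is a fractional ideal of the node $R_i$. It is therefore isomorphic to $R_i$ or to $\Lambda\times\Lambda$. In the second case $\epsilon E_i$ is an orthogonal summand, because $\sigma$ preserves each branch. Then $\theta(0)$ acts on $\epsilon E_i/t\epsilon E_i$ as a single Jordan block of even size $d_{2i-1}-1$. This is impossible, as a skew-adjoint operator has even rank. Hence $E_i\cong R_i$.
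\end{proof}

\section{Parabolic Hitchin Systems}\label{sec:global}

\subsection{Generic Fibers}

Fix a general $b\in\bH$. Write $C=C_b$, and let $\rho:C\to C'=C/\sigma$ be the quotient map. Let $Z^\pm$ be as in Theorem~\ref{thm:prym}.

\begin{proposition}\label{prop:bnr}
The rule $E\otimes\kappa=\pi_*\sL$, with $\theta$ given by multiplication by $\lambda$, is a bijection from $Z^+\sqcup Z^-$ to the set of isomorphism classes of Higgs bundles with invariants $b$ and residue in $\Obar_R$. All these residues lie in $\bO_R$. We have $w_2(E)=0$ on $Z^+$ and $w_2(E)=1$ on $Z^-$.
\end{proposition}

\begin{proof}
Let $(E,\theta)$ be such a Higgs bundle. Then $E\otimes\kappa$ is a torsion-free sheaf of rank one on $\Sigma_b$, and we claim that it comes from a line bundle $\sL$ on $C$. This is clear at smooth points of $\Sigma_b$, and over $x$ it is Proposition~\ref{prop:local}. At a node away from $x$, Hensel's lemma splits off from the completion of $E$ an orthogonal summand of rank two supported at the node. On this summand $\theta$ is diagonal in an isotropic basis, so the summand splits along the two branches. This proves the claim. The bundle $\sL$ is unique, since a map of torsion-free sheaves that commutes with $\lambda$ is $\mathcal O_C$-linear.

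Conversely, let $\sL\in\Pic C$ and $E=\pi_*\sL\otimes\kappa^{-1}$. By duality for $\pi$, the perfect bilinear forms on $E$ for which $\theta$ is skew-adjoint correspond to the isomorphisms $\varphi:\sL\otimes\sigma^*\sL\to\omega_C$, through
\[
\langle v,w\rangle=\tr_\pi\varphi(v\otimes\sigma^*w)\in\omega_\Sigma\qquad(v,w\in E\otimes\kappa).
\]
The form is symmetric exactly when $\varphi$ is $\sigma$-equivariant. We have equivariant identifications $\sL\otimes\sigma^*\sL=\rho^*\Nm\sL$ and $\omega_C=\rho^*\omega_{C'}$. The second holds at a node because $d(\lambda^2)/\lambda^2=2\,d\lambda/\lambda$. So symmetric forms correspond to isomorphisms $\Nm\sL\cong\omega_{C'}$. Such an isomorphism is unique up to a scalar, which can be absorbed by rescaling $\sL$. Finally, since $\det\theta=\psi^2\ne0$, there is exactly one orientation of $E$ for which $\Pf\theta=\psi$.

By Proposition~\ref{prop:local}, the residue has Jordan type $\bd$. Suppose that it does not lie in $\bO_R$. Then $q=0$ and $I=\emptyset$, and the residue lies in $\bO_R$ for the opposite orientation. Choose a $P$-reduction for that orientation. Proposition~\ref{prop:pf} gives a solution $y'$ of \eqref{eq:rel} with $y'_0=\Pf\zeta$ and $y'_l=-\psi_l$. Now take $(b,y)\in\bA$. All $y_i$ are nonzero because $b$ is general, and there is only one segment. So $y'=\pm y$ by Lemma~\ref{lem:signs}. This contradicts $y'_0=y_0$ and $y'_l=-y_l$.

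The last assertion follows from \eqref{eq:w2}, since $h^0(E\otimes\kappa)=h^0(\sL)$.
\end{proof}

\subsection{The Coulomb Hitchin Base}

\begin{theorem}\label{thm:main}
We have $\bH=\bH_{\Obar_R}$, and $\tilde h$ induces an isomorphism $\bA_P\cong\bA$. Thus $\bA_P$ is an affine space, finite of degree $\deg\mu_P$ over $\bH_{\Obar_R}$. For general $a\in\bA$, forgetting the $P$-reduction maps $\tilde h^{-1}(a)$ isomorphically onto $Z^\pm$. This is a torsor of the principally polarized abelian variety
\[
\Prym_{\Obar_R,a}:=\Prym(C_{f(a)}).
\]
\end{theorem}

\begin{proof}
A Higgs bundle with residue in $\Obar_R$ admits a compatible $P$-reduction, so its invariants lie in $\bH$ by Proposition~\ref{prop:pf}. A general point of the closed irreducible set $\bH$ arises in this way by Proposition~\ref{prop:bnr}. Hence $\bH=\bH_{\Obar_R}$.

Put $\delta=\deg\mu_P$, and let $b\in\bH$ be general. Using a Poincar\'e bundle, the Higgs bundles of Proposition~\ref{prop:bnr} form a family \'etale locally on $Z^\pm$. Since $C_b$ is integral, they have no nonzero proper invariant subbundles, and their only automorphisms are $\pm1$. These automorphisms act trivially on flags. So the compatible $P$-reductions form a variety $Y\to Z^\pm$, which is locally a pullback of $\mu_P^{-1}(\bO_R)\to\bO_R$. It is a finite \'etale cover of degree $\delta$.

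All objects parametrized by $Y$ are stable, so we get a bijective morphism $Y\to(h_P^\pm)^{-1}(b)$. By \S\ref{sec:moduli} its target lies in the smooth locus of $\Higgs_P^\pm$, and so it is smooth for general $b$. The morphism is therefore an isomorphism.

In particular $h_P^\pm$ dominates $\bH$. The map $\tilde h$ is proper because $h_P^\pm$ is. Its image is thus closed of dimension $\dim\bH=\dim\bA$, so $\tilde h$ is surjective. By Proposition~\ref{prop:A}(2),
\[
Y=\bigsqcup_{a\in f^{-1}(b)}\tilde h^{-1}(a)
\]
is a union of $\delta$ nonempty open and closed subsets. Each of them covers the connected variety $Z^\pm$, and the degrees add up to $\delta$. Hence each maps isomorphically onto $Z^\pm$.

Finally, $\Higgs_P^\pm\to\bA_P\to\bA$ is the Stein factorization of $\tilde h$. The general fiber of $\tilde h$ is connected, so $\bA_P\to\bA$ is a finite birational morphism of integral varieties. It is an isomorphism because $\bA$ is normal. The remaining assertions are Proposition~\ref{prop:A} and Theorem~\ref{thm:prym}.
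\end{proof}

\begin{remark}
Our objects agree with those of \cite{WWW25}. Up to constants, the $y_i$ are the square roots adjoined in \cite[Definition~5.6]{WWW25}, by \eqref{eq:rel} and \eqref{eq:run}. So Definition~\ref{def:A} gives equations for the component of $\operatorname{ev}^{-1}(\mathfrak d_P)$ that appears there. The Jacobson--Morozov resolution is an isomorphism over $\bO_R$, so Proposition~\ref{prop:bnr} identifies $Z^\pm$ with the generic fiber of the residually nilpotent Hitchin system of $\Obar_R$. An abelian variety is the Albanese variety of any of its torsors. Hence $\Prym(C_{f(a)})$ is the abelian variety denoted $\Prym_{\Obar_R,a}$ in \cite{WWW25}.
\end{remark}

\end{document}
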